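# Uniqueness of equilibria of an aggregation model with linear diffusion in convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when an aggregation energy with linear diffusion has only one critical point in a convex domain. The interaction potential $K(x)=k(|x|)$ is attractive but need not be convex. If $rk'(r)$ is nondecreasing, we prove uniqueness at every diffusion strength above the collapse threshold, in every dimension, under a mild symmetry assumption on the domain. All centrally symmetric convex bodies, all convex bodies of revolution and all planar convex bodies with a nontrivial symmetry are covered. The condition on $k$ is sharp: if it fails for a regular potential, then some ball carries several equilibria. For power-law attraction we also treat unbounded domains, including the half-space with gravity, and confirm a conjecture of Messenger and Fetecau. The proof applies inequalities of logarithmic Brunn–Minkowski type to the underlying particle system.

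## 1. Introduction

This paper concerns the critical points of the energy
$$
\mathcal E^\nu[\rho]=\frac12\int_D\!\int_D K(x-y)\rho(x)\rho(y)\,dx\,dy+\nu\int_D\rho\log\rho\,dx+\int_D V\rho\,dx \tag{1.1}
$$
among probability densities on a domain $D\subset\mathbb R^d$. The potential $K$ describes attraction between individuals, $V$ is an external potential, and $\nu>0$ measures diffusion. Critical points are the equilibria of
$$
\partial_t\rho=\nabla\cdot\big(\nu\nabla\rho+\rho\,\nabla(K*\rho+V)\big) \tag{1.2}
$$
with no flux through $\partial D$.

Existence of minimizers was studied by Carrillo, Delgadino and Patacchini [9] in free space, and by Messenger and Fetecau [22] in domains with boundaries. Whether the model predicts a definite swarm depends on a further question, namely how many equilibria it has. Messenger and Fetecau computed several equilibria for an attractive-repulsive potential. On numerical evidence, they conjectured uniqueness for all attractive power laws $|x|^p/p$, both on the line and on the half-line with a convex confining potential [22, Remark 7.1].

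Uniqueness is standard for regular potentials on bounded domains when $\nu$ is large. For arbitrary $\nu$ it follows from displacement convexity if $K$, $V$ and $D$ are convex [21], which accounts for $p\ge1$. It also holds when the interaction energy is convex along linear interpolations [13]. Neither kind of convexity is available for $0<p<1$ or for logarithmic attraction. Moreover, attraction by itself can produce phase transitions, as it does on the torus [10, 12].

Beyond convexity, the main results concern free space. There one proves radial symmetry [11] and then studies a radial problem, as in [8, 15] for nonlinear diffusion. For linear diffusion, the closest result is due to Lanz and Lenzmann [18]. Their theorem on the fractional Gelfand equation gives uniqueness for $0<p<1$, $D=\mathbb R$ and $V=0$. Boundaries generally destroy radial symmetry, and we know of no earlier result giving uniqueness for all $\nu$ for these potentials even in a square.

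Our main finding is that, for $K(x)=k(|x|)$, the relevant condition is
$$
r\mapsto rk'(r)\quad\text{is nondecreasing.} \tag{1.3}
$$
It holds for $|x|^p$ with any $p>0$, for $\log|x|$, for $\log(1+|x|^2)$, and for their sums.

The paper is organized as follows. Section 2 lists the assumptions, Section 3 gives basic properties of critical points, and Section 4 collects the geometric tools. In Section 5 we show that (1.3) is necessary: a regular attractive potential that violates it has several equilibria in some ball (Theorem 5.1).

Section 6 contains the main results. Theorem 6.1 shows that (1.3) gives exactly one equilibrium in a large class of bounded convex domains. Theorem 6.2 treats $0<p<1$ in unbounded domains, where either no equilibrium exists or there is exactly one up to the translations that preserve the problem. This settles the remaining range of the conjecture in [22]. In Section 7 we deduce, for smooth potentials, a rate of energy decay that is independent of $\nu$, of $V$ and of the initial datum.

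The proof attaches an auxiliary variable to each pair in an $N$-particle system, in the manner of Edwards and Sokal [16]. Once the positions are integrated out, these variables have a law that is log-concave up to a negligible factor. Related uses of Gaussian mixtures appear in [7, 17]. Two successive transport interpolations then show that every critical point is a global minimizer, and a topological argument shows that there is only one.

For general $K$ we use the logarithmic Brunn–Minkowski inequality, proved in the recent preprints [19, 23]. For $|x|^p$ with $0<p<2$, for $\log|x|$, and in dimension one, our proofs do not depend on those preprints. Convex domains with no symmetry in dimension $d\ge2$ remain open.

## 2. Preliminaries and Assumptions

### Notations

We write $B_R$ for the open ball of radius $R$ about the origin and $|\Omega|$ for Lebesgue measure. The letter $C$ denotes constants that may change from line to line. The entropy of a probability measure $P$ relative to a measure $\gamma$ is $H(P|\gamma)=\int\log\frac{dP}{d\gamma}\,dP$. It satisfies
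$$
\int f\,dP\le H(P|\gamma)+\log\int e^f\,d\gamma. \tag{2.1}
$$
It is weakly lower semicontinuous in $P$ when $\gamma$ is finite. We also use the chain rule: passing to marginals of both $P$ and $\gamma$ does not increase the entropy, and preserves it when the conditional laws agree.

### Associated Energy

We write (1.1) as $\mathcal E^\nu=\mathcal K+\nu\mathcal S+\mathcal V$, and use $\mathcal K$ also for the quadratic form on signed densities. A density has *finite energy* if the three integrals converge absolutely. Minimizers are taken among such densities. An *equilibrium*, or critical point, is a probability density of finite energy with $\rho=T\rho$, where
$$
T\rho=\frac{1}{Z(\rho)}\exp\Big(-\frac{K*\rho+V}{\nu}\Big)\quad\text{on }D
$$
and $Z(\rho)$ normalizes the mass. This is the Euler–Lagrange equation in the form of [22, Corollary 3.1].

### Assumptions

**Assumption 1** (Interaction potential). $K(x)=k(|x|)$ with $k\in C^1(0,\infty)$, and $\kappa(r):=rk'(r)$ is positive and nondecreasing. If $d=1$, we also require $k(0+)>-\infty$.

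In particular, $K\in W^{1,1}_{loc}(\mathbb R^d)$.

**Assumption 2** (Domain and external potential). $D$ is closed and convex with nonempty interior, and $V:D\to\mathbb R$ is continuous and convex. After extending $V$ by $+\infty$ outside $D$, one of the following holds in suitable Cartesian coordinates.

- **(A)** $V$ is invariant under a subgroup of $O(d)$ that fixes no nonzero vector.
- **(B)** Write $x=(x',h)\in\mathbb R^{d-1}\times\mathbb R$. Then $V$ is invariant in $x'$ under a subgroup of $O(d-1)$ that fixes no nonzero vector, and $V(x',0)\le V(x',h)$ for all $x',h$.

Averaging over the closure of the group shows that $V$ is minimal at the origin. We normalize $V(0)=0$.

We call $V$ *confining modulo* a linear subspace $\Lambda$ if
$$
V(\cdot+w)=V\ \text{ for all }w\in\Lambda,\qquad V(x)\to\infty\ \text{ as }\operatorname{dist}(x,\Lambda)\to\infty. \tag{2.2}
$$
For bounded $D$ this holds with $\Lambda=\{0\}$.

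### Examples

1. Condition (A) covers every centrally symmetric convex domain with an even convex potential. With $V=0$ it also covers all regular polytopes.
2. With $V=0$, every convex body of revolution satisfies (B), with its widest section at $h=0$. A planar convex body with a nontrivial symmetry satisfies (A) if that symmetry is a rotation, and (B) if it is a reflection.
3. The half-space $\{h\ge0\}$ with gravity $V=gh$, $g>0$, satisfies (B), and (2.2) holds with $\Lambda=\{h=0\}$.
4. For $d=1$, condition (B) only asks that the convex function $V$ attain its minimum.

## 3. Critical Points of the Energy

In this section and in Section 6, Assumptions 1 and 2 hold and we work in one of two settings:

- **(I)** $D$ is bounded and $\kappa(0+)<2d\nu$.
- **(II)** $K(x)=c|x|^p$ with $c>0$ and $0<p<1$.

The inequality in (I) rules out collapse. It is automatic if $K$ is bounded below, since then $\kappa(0+)=0$. Dividing $K$ and $V$ by $\nu$, we take $\nu=1$ in the proofs. Thus $\mathcal E[\rho]=H(\rho|\mu)+\mathcal K[\rho]$ with $\mu=e^{-V}dx$.

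Put $K_0=0$ in (I) and $K_0=K$ in (II). For $x\in D$ define
$$
m=e^{-K_0-V},\qquad a_x(y)=K(x-y)-K_0(x),\qquad A\rho(x)=\int a_x\rho .
$$
Then $T\rho=me^{-A\rho}/\int me^{-A\rho}$.

**Lemma 3.1.**

(a) We have $\sup_{x\in D}\int e^{|a_x|/2}m<\infty$, and $\{a_xm:x\in D\}$ is relatively compact in $L^1$.

(b) If $\rho$ has finite energy, then $A\rho$ is bounded.

(c) Under (2.2), $\mathcal E$ is bounded below, and every $\rho$ with $\mathcal E[\rho]\le E$ has a $\Lambda$-translate with $\|A\rho\|_\infty\le C(E)$.

*Proof.* In (I), choose $\kappa(0+)<\beta<2d$ and $1<\alpha<2d/\beta$. On $D-D$ we have $\beta\log|z|-C\le K(z)\le C$, so $\int e^{\alpha|a_x|/2}d\mu\le C$. Together with the continuity of translations in $L^1_{loc}$, this proves (a). By (2.1),
$$
\frac\alpha2\int|a_x|\rho\le H(\rho|\mu)+C .
$$
This proves (b). Integrating against $\rho(x)$ gives $\mathcal E[\rho]\ge(1-1/\alpha)H(\rho|\mu)-C$, and (c) follows.

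In (II), subadditivity gives $|a_x(y)|\le K(y)$. Also $a_x(y)$ is continuous in $x$ and tends to $0$ as $|x|\to\infty$. Hence (a) follows by dominated convergence. For every $y$,
$$
\|A\rho\|_\infty\le\int K\rho\le K*\rho(y)+K(y), \tag{3.1}
$$
which proves (b). By (2.1), $\mathcal S[\rho]\ge-\frac14K*\rho(y)-C$ for every $y$. Integrating against $\rho(y)$ yields
$$
\mathcal E[\rho]\ge\int\Big(\frac14K*\rho+V\Big)\rho-C .
$$
Thus $\mathcal E$ is bounded below, and some $y$ satisfies $\frac14K*\rho(y)+V(y)\le E+C$. By (2.2) we may translate so that $|y|\le C(E)$. Now apply (3.1). ∎

**A descent map.** For densities $\rho,\sigma$ of finite energy, expanding the quadratic term gives
$$
\mathcal E[\sigma]=H(\sigma|T\rho)+\mathcal K[\sigma-\rho]-\mathcal K[\rho]-\log Z(\rho). \tag{3.2}
$$
We use the relaxed iteration of [22, Section 7] with an adaptive step:
$$
J=H(\rho|T\rho),\quad q=\mathcal K[T\rho-\rho],\quad \tau=\frac{J}{1+J+2|q|},\quad \widehat T\rho=(1-\tau)\rho+\tau T\rho .
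$$
By (3.2) and convexity of the entropy,
$$
\mathcal E[\widehat T\rho]\le\mathcal E[\rho]-\tau J+\tau^2q\le\mathcal E[\rho]-\tfrac12\tau J. \tag{3.3}
$$
In particular, every minimizer is an equilibrium.

Let $\mathcal B$ be the Banach space of functions on $D$ with norm $\|\rho/m\|_\infty$, and let $\mathcal X$ be the set of probability densities in $\mathcal B$. By Lemma 3.1(b), $\mathcal X$ contains all equilibria. By Lemma 3.1(a), $A:\mathcal B\to L^\infty(D)$ is compact. Hence $T:\mathcal B\to\mathcal B$ is real analytic and compact, with compact derivative. Writing $\rho=fm$ shows that $\mathcal E$, $J$ and $q$ are continuous on $\mathcal X$. Thus $\widehat T:\mathcal X\to\mathcal X$ is continuous.

**Lemma 3.2** (Compactness). *Assume (2.2). Let $\rho_n$ have bounded energy, with $\mathcal E[\rho_n]-\mathcal E[\widehat T\rho_n]\to0$. After $\Lambda$-translations and passage to a subsequence, $T\rho_n$ converges in $\mathcal B$ to an equilibrium $\sigma$, and $\mathcal E[\rho_n]\to\mathcal E[\sigma]$.*

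*Proof.* Translate so that $\|A\rho_n\|_\infty\le C$. Then $\sigma_n:=T\rho_n\le Cm$. For any two probability densities of finite energy,
$$
|\mathcal K[\sigma-\rho]|\le\|A\sigma-A\rho\|_\infty .
$$
So $q(\rho_n)$ is bounded, and (3.3) gives $J(\rho_n)\to0$.

Lemma 3.1(a) gives $\log\int e^{sa_x}\sigma_n\le sA\sigma_n(x)+Cs^2$ for $|s|\le1/4$. By (2.1),
$$
\|A\rho_n-A\sigma_n\|_\infty\le J(\rho_n)/s+Cs\qquad(0<s\le1/4),
$$
so the left side tends to zero.

Along a subsequence, $\sigma_n/m$ converges weakly-* in $L^\infty$ to some $\sigma/m$. By Lemma 3.1(a), $A\sigma_n\to A\sigma$ uniformly. Therefore $A\rho_n\to A\sigma$ uniformly, $\sigma_n\to T\sigma$ in $\mathcal B$, and $\sigma=T\sigma$. Finally, (3.2) gives
$$
|\mathcal E[\rho_n]-\mathcal E[\sigma]|=\big|H(\rho_n|\sigma)+\mathcal K[\rho_n-\sigma]\big|\le J(\rho_n)+3\|A\rho_n-A\sigma\|_\infty\to0 .\qquad∎
$$

Applied to a minimizing sequence, the lemma shows that a minimizer exists under (2.2).

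## 4. Review: Log-Concavity, Transport and Analytic Sets

We use Prékopa's theorem, that marginals of log-concave functions are log-concave (see [6]), and the following inequality.

**Theorem 4.1** (Logarithmic Brunn–Minkowski inequality [19, 23]). *Let $\Omega_0,\Omega_1\subset\mathbb R^n$ be convex bodies with centroid $0$ and support functions $\mathsf h_0,\mathsf h_1$. For $0<\theta<1$, the set*
$$
\Omega_\theta=\{x:\ x\cdot w\le\mathsf h_0(w)^{1-\theta}\mathsf h_1(w)^\theta\ \text{ for all }w\}
$$
*satisfies $|\Omega_\theta|\ge|\Omega_0|^{1-\theta}|\Omega_1|^\theta$.*

The origin-symmetric case was conjectured in [4] and is [23, Theorem 1.1]. It suffices when the group in Assumption 2 contains $-I$. The centered case is [19, Theorem 1.1].

Define two convex nondecreasing functions on $[0,\infty)$ by
$$
\psi_1(s)=s,\qquad \psi_\infty(s)=\begin{cases}0,&s\le1,\\+\infty,&s>1.\end{cases}
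$$
For $\psi_\infty$, the next lemma is a variant of Saroglou's transfer principle [24]. For $\psi_1$, it is a version with parameters of the B-theorem of Cordero-Erausquin, Fradelizi and Maurey [14], whose argument we follow.

**Lemma 4.1.** *Let $U:\mathbb R^n\times\mathbb R^j\to[0,\infty]$ be convex and lower semicontinuous, with $\{U<\infty\}$ bounded. Let $\pi_e$ be finitely many linear maps from $\mathbb R^n$ to Euclidean spaces. Suppose that a subgroup of $O(n)$ fixing no nonzero vector preserves each $U(\cdot,h)$ and each $|\pi_e\,\cdot|$. Then, for $\psi\in\{\psi_1,\psi_\infty\}$,*
$$
f(t,h)=\int\exp\Big(-U(x,h)-\sum_e\psi\big(e^{-t_e}|\pi_ex|^2\big)\Big)dx
$$
*is log-concave in $(t,h)$ and nondecreasing in each $t_e$.*

*Proof.* Monotonicity is clear.

*The case $\psi=\psi_\infty$.* Put
$$
\Omega(t,h,s)=\{x:\ U(x,h)\le s,\ |\pi_ex|^2\le e^{t_e}\text{ for all }e\}.
$$
When this set has positive volume it is an invariant convex body, so its centroid is $0$. Form $\Omega_\theta$ from two such bodies, and denote the interpolated parameters by $(t^\theta,h^\theta,s^\theta)$. Since $\Omega_\theta\subset(1-\theta)\Omega_0+\theta\Omega_1$, we have $U(\cdot,h^\theta)\le s^\theta$ on $\Omega_\theta$. Testing with $w=\pi_e^T\xi$ for unit vectors $\xi$ gives $|\pi_ex|^2\le e^{t^\theta_e}$ there. By Theorem 4.1, $|\Omega(t,h,s)|$ is log-concave. Now apply Prékopa's theorem to $f=\int|\Omega(t,h,s)|e^{-s}ds$.

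*The case $\psi=\psi_1$.* Let $Q=\sum_ee^{-t_e}|\pi_ex|^2$. Adding a term $\varepsilon|x|^2$, we may assume that $Q$ is positive definite. By Lipschitz regularization and radial mollification, we may assume that $U$ is smooth with bounded derivatives. Log-concavity survives the removal of both approximations.

Let dots denote derivatives along a line in $(t,h)$. Put $\Phi=U+Q$, and take expectations under the probability density proportional to $e^{-\Phi}$. The second derivative of $\log f$ along the line is $\operatorname{Var}\dot\Phi-\mathbb E\ddot\Phi$.

At a given point of the line, change variables linearly so that $Q=|x|^2/2$. The group is still orthogonal. We can write $Q=\frac12\sum|M_ex|^2$ with $\sum M_e^TM_e=I$, and so
$$
|\nabla\dot Q|^2=\Big|\sum_e\dot t_eM_e^TM_ex\Big|^2\le\sum_e\dot t_e^2|M_ex|^2=2\ddot Q .
$$
Let $\mathcal L=\nabla\Phi\cdot\nabla-\Delta$, and let $u\in C_c^\infty$ be invariant. Then $\mathbb E\nabla u=0$, so the Brascamp–Lieb inequality [6] gives $\mathbb E|\nabla^2u|^2\ge\mathbb E|\nabla u|^2$. Bochner's formula therefore yields
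$$
\mathbb E(\mathcal Lu)^2\ge\mathbb E\big[\nabla^2U\nabla u\cdot\nabla u+2|\nabla u|^2\big].
$$
Using the joint convexity of $U$, we obtain
$$
\begin{aligned}
2\mathbb E[\dot\Phi\,\mathcal Lu]-\mathbb E(\mathcal Lu)^2
&\le\mathbb E\big[2\nabla\dot U\cdot\nabla u-\nabla^2U\nabla u\cdot\nabla u\big]+\mathbb E\big[2\nabla\dot Q\cdot\nabla u-2|\nabla u|^2\big]\\
&\le\mathbb E\ddot U+\mathbb E\ddot Q .
\end{aligned}
$$
The space $\mathcal L(C_c^\infty)$ is dense among mean-zero $L^2$ functions [14]. Averaging over the closure of the group, we can approximate $\dot\Phi-\mathbb E\dot\Phi$ by $\mathcal Lu$ with $u$ invariant. Hence $\operatorname{Var}\dot\Phi\le\mathbb E\ddot\Phi$. ∎

We need McCann's displacement convexity [21] in a form that controls every coordinate.

**Lemma 4.2.** *Let $\gamma$ be a finite measure on $\mathbb R^n$ with log-concave density. Let $P_0,P_1$ be probability measures with finite third moments and finite entropy relative to $\gamma$. Suppose they have a coupling $(Y^0,Y^1)$ with $|Y_i^1-Y_i^0|\le\delta_i$ for all $i$. Then, for $0<\theta<1$, they have a coupling with the same bounds for which the law $P_\theta$ of $(1-\theta)Y^0+\theta Y^1$ satisfies*
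$$
H(P_\theta|\gamma)\le(1-\theta)H(P_0|\gamma)+\theta H(P_1|\gamma).
$$

*Proof.* Give a displacement $w$ the cost
$$
c_j(w)=|w|^2+j\sum_i(|w_i|-\delta_i)_+^3 .
$$
This function is $C^2$ with Hessian at least $2I$. For such a cost, the optimal plan between absolutely continuous measures is induced by an essentially injective map $G$. Almost everywhere, $G$ has an approximate differential that is diagonalizable with nonnegative eigenvalues [1, Theorems 6.2.4 and 6.2.7].

The map $G_\theta=(1-\theta)\mathrm{id}+\theta G$ is also essentially injective. Indeed, suppose two trajectories with displacements $w\ne\tilde w$ meet at time $\theta$. Exchanging their endpoints gives displacements $(1-\theta)w+\theta\tilde w$ and $(1-\theta)\tilde w+\theta w$. This lowers the cost, contrary to cyclical monotonicity.

By the change of variables formula [1, Lemma 5.5.3], the Lebesgue densities satisfy
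$$
p_\theta(G_\theta)\det\nabla G_\theta=p_0=p_1(G)\det\nabla G .
$$
Since $\det\nabla G_\theta\ge(\det\nabla G)^\theta$, we get $p_\theta(G_\theta)\le p_0^{1-\theta}p_1(G)^\theta$. Log-concavity of $\gamma$ now gives the entropy inequality for this plan.

Comparison with the given coupling shows that $\mathbb E\sum_i(|w_i|-\delta_i)_+^3\le\sum_i\delta_i^2/j$ under the optimal plan. Any weak limit of these plans as $j\to\infty$ thus obeys the required bounds. The entropy inequality passes to the limit by lower semicontinuity. ∎

Finally, we recall two classical facts. A set is called real analytic if, near each of its points, it is the zero set of finitely many real analytic functions.

**Theorem 4.2** (Łojasiewicz [20]; Borel–Haefliger [3]). *A nonempty compact real analytic subset of $\mathbb R^n$ is homeomorphic to a finite polyhedron. If its dimension is $j$, then its $j$-th homology group with coefficients in $\mathbb Z/2$ is nonzero.*

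In particular, such a set is contractible only if it is a point.

## 5. Non-uniqueness of Equilibria

We first show that monotonicity of $\kappa$ cannot be weakened in a criterion valid in all dimensions.

**Theorem 5.1** [Non-uniqueness when (1.3) fails]. *Let $k\in C[0,\infty)\cap C^2(0,\infty)$. Suppose that $\kappa(r)=rk'(r)$ is positive, that $\kappa(0+)=0$, and that $\kappa$ fails to be nondecreasing. Then there are $R,\beta>0$ such that, for all large $d$, the energy with $D=\overline B_R\subset\mathbb R^d$, $V=0$ and $\nu=\beta/d$ has at least two equilibria with different energies.*

*Proof.* *Step 1: Choice of parameters.* Choose $r_*$ with $\kappa(r_*)<\max_{[0,r_*]}\kappa$, and let $r_1$ be the largest point of $[0,r_*]$ at which this maximum is attained. Then $0<r_1<r_*$ and $\kappa'(r_1)=0$. For small $\varepsilon>0$, let $r_2$ minimize $\kappa$ on $[r_1,r_1+\varepsilon]$, so that $r_2>r_1$. Set
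$$
R=r_2/\sqrt2,\qquad f(r)=\kappa(r)(1-R^2/r^2).
$$
If $\varepsilon$ is small, then $R<r_1$ and $f$ is increasing on $[r_1,r_2]$. Also $f\le f(r_1)$ on $[R,r_1]$. Hence $f\le f(r_2)=\kappa(r_2)/2$ on $[R,r_2]$.

Since $k(r_2)-k(r_1)=\int_{r_1}^{r_2}\kappa\,dr/r>\kappa(r_2)\log(r_2/r_1)$, we can choose
$$
\frac{\kappa(r_2)}2<\beta'<\beta<\frac{k(r_2)-k(r_1)}{2\log(r_2/r_1)}. \tag{5.1}
$$

*Step 2: An equilibrium near the boundary.* Let $\mathcal Y_d$ be the set of rotation-invariant probability measures on $D$ with
$$
\rho(B_s)\le(s/R)^{d(1-\beta'/\beta)}\qquad(0<s\le R).
$$
It is nonempty, convex and weakly compact. Let $Y$ have law $\rho\in\mathcal Y_d$, and let $\vartheta$ be its angle with a point $x\in D\setminus\{0\}$. Then
$$
x\cdot\nabla K*\rho(x)=\mathbb E\Big[\kappa(|x-Y|)\frac{x\cdot(x-Y)}{|x-Y|^2}\Big].
$$
The integrand is bounded in absolute value by $C/\sin\vartheta$, and $\mathbb E\sin^{-2}\vartheta=(d-2)/(d-3)$. As $d\to\infty$, we have $|Y|\to R$ and $\vartheta\to\pi/2$ in probability. The expectation therefore tends to $f(\sqrt{|x|^2+R^2})$, uniformly in $x$ and $\rho$. For large $d$ it is at most $\beta'$.

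It follows that $|x|^{d\beta'/\beta}T\rho(x)$ is nondecreasing in $|x|$, which implies $T\rho\in\mathcal Y_d$. Since $K$ is continuous, $T$ is weakly continuous. Schauder's theorem gives an equilibrium $\rho_d\in\mathcal Y_d$.

*Step 3: Comparison of energies.* We have $\mathcal K[\rho_d]\to\frac12k(r_2)$ and $\mathcal S[\rho_d]\ge-\log|B_R|$. The uniform density $\sigma_d$ on $B_{r_1/\sqrt2}$ satisfies $\mathcal K[\sigma_d]\to\frac12k(r_1)$ and $\mathcal S[\sigma_d]=-\log|B_R|+d\log(r_2/r_1)$. By (5.1), $\mathcal E^\nu[\sigma_d]<\mathcal E^\nu[\rho_d]$ for large $d$.

A global minimizer exists by compactness and lower semicontinuity. It is an equilibrium by (3.3), which holds for any kernel bounded on $D-D$, and its energy is below that of $\rho_d$. ∎

**Remark 5.1.** Convexity of the domain cannot be dropped either. Let $D$ be an annulus, $V=0$, and $k$ continuous and strictly increasing on $[0,\infty)$. As $\nu\to0$, the minimal energy tends to $k(0)/2$. Even densities satisfy $\mathcal E^\nu\ge k(0)/2+c-\nu\log|D|$ for a fixed $c>0$. For small $\nu$, a minimizer therefore differs from its reflection through the origin.

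## 6. Uniqueness of Equilibria

**Theorem 6.1** [Bounded domains]. *Let Assumptions 1 and 2 hold, let $D$ be bounded, and let $2d\nu>\kappa(0+)$. Then $\mathcal E^\nu$ has exactly one equilibrium, and it is the global minimizer. If $K$ is bounded below, this holds for every $\nu>0$.*

**Theorem 6.2** [Power laws in general domains]. *Let Assumption 2 hold, let $K(x)=|x|^p/p$ with $0<p<1$, and let $\nu>0$. An equilibrium exists if and only if (2.2) holds for some subspace $\Lambda$. In that case it is unique up to translations by $\Lambda$, and it is a global minimizer.*

**Remark 6.1.** For attractive potentials with the regularity of Theorem 5.1, condition (1.3) is thus *equivalent* to uniqueness for all $\nu>0$ in all centrally symmetric convex bodies of all dimensions. For the planar Keller–Segel kernel $\frac{\chi}{2\pi}\log|x|$, Theorem 6.1 covers the whole subcritical range $0<\chi<8\pi\nu$. Theorem 6.2 contains the half-line problem of [22, Remark 7.1] and the half-space with gravity in every dimension.

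### 6.1. A particle system with auxiliary variables

Let $\psi\in\{\psi_1,\psi_\infty\}$, and let $v:(0,\infty)\to(0,\infty)$ be $C^1$, increasing and log-concave. Set
$$
g(z,u)=\exp\Big(-\psi\big(|z|^2/v(u)\big)\Big),\qquad W(z)=\int_0^\infty\big(1-g(z,u)\big)\,du .
$$
We call $W$ a *model potential with constant $b>0$* if it is finite and locally Lipschitz, and if
$$
(1-\varepsilon)v(u)+\varepsilon v(u')\le v\big((1-\varepsilon)u+\varepsilon u'+\varepsilon\delta^2/b\big) \tag{6.1}
$$
whenever $0<\varepsilon<1$ and $|u-u'|\le\delta\le b$.

The bound $(\log v)'\le1/b$ implies (6.1). To see this, let $w$ be the argument on the right of (6.1). Put $\alpha=(\log v)'(w)$ and $s=\alpha(u'-u)$, so that $|s|\le1$ and $s^2\le\alpha\delta^2/b$. Bounding $\log v$ by its tangent at $w$ gives
$$
\frac{(1-\varepsilon)v(u)+\varepsilon v(u')}{v(w)}\le e^{-\varepsilon s-\varepsilon\alpha\delta^2/b}\big(1+\varepsilon(e^s-1)\big)\le e^{\varepsilon(s^2-\alpha\delta^2/b)}\le1. \tag{6.2}
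$$

**Lemma 6.1.** *For $0<a\le1$ there are a model potential $W_a$ with constant $b_a\le C$ and a number $c_a$ such that*
$$
W_a+c_a\ge K,\qquad\|W_a+c_a-K\|_{L^1(\mathbb R^d)}\le Cb_aa^d. \tag{6.3}
$$
*On each fixed bounded set, $W_a\le C(1+|\log a|)$. If $K=c\log|x|$, or $K=c|x|^p$ with $0<p<2$, one can take $\psi=\psi_1$. In the latter case $W_a\le K$ and $b_a=pa^p/2$.*

*Proof.* In general, take $\psi=\psi_\infty$ and $v(u)=\big(k^{-1}(k(a)+u)\big)^2$. Then $W_a=(K-k(a))_+$. The derivative $(\log v)'=2/\kappa(\sqrt v)$ is nonincreasing and at most $2/\kappa(a)$. So we may take $b_a=\kappa(a)/2$ and $c_a=k(a)$. The error in (6.3) vanishes outside $B_a$ and is at most $\kappa(a)\log(a/|z|)$ inside.

For $K=c|z|^p$, scaling gives $c'>0$ with
$$
K(z)=\int_0^\infty\big(1-e^{-|z|^2/(c'u^{2/p})}\big)du .
$$
Take $v(u)=c'(u+a^p)^{2/p}$ and $c_a=a^p$. The error is $\int_0^{a^p}e^{-|z|^2/(c'u^{2/p})}du$, whose $L^1$ norm is $Ca^{p+d}$.

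For $K=c\log|z|$, take $v(u)=a^2e^{2u/c}$ and $b_a=c/2$. Then $g$, extended to $u\in\mathbb R$, is a function of $u-c\log(|z|/a)$ that increases from $0$ to $1$. Hence $W_a+c_a-K=\int_{-\infty}^0g\,du$ for a suitable $c_a$, and this function has $L^1$ norm $Ca^d$.

The upper bounds on $W_a$ follow from these formulas. ∎

For the rest of this subsection and the next, $D$ is bounded and $W$ is a model potential. Let $N\ge2$. We index pairs $i<j$ by $e$ and write $z_e=x_i-x_j$.

In case (A), put $\mu_N=\mu^{\otimes N}$. In case (B), let $\mu_N$ be $N!\,\mu^{\otimes N}$ restricted to $\{h_1<\dots<h_N\}$. In both cases $\mu_N$ is log-concave. For $u=(u_e)$ with positive entries, define
$$
M(u)=\int\prod_eg(z_e,u_e)\,d\mu_N .
$$

**Lemma 6.2.** *There is a log-concave function $M^*$ with $M\le M^*\le CNM$, where $C$ does not depend on $N$.*

*Proof.* In case (A), apply Lemma 4.1 with $U=\sum V(x_i)$, $\pi_ex=z_e$ and the diagonal action of the group. Since $t_e=\log v(u_e)$ is concave, $M$ itself is log-concave.

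In case (B), define for ordered heights $h=(h_1,\dots,h_N)$
$$
F(u,h)=\int\prod_eg(z_e,u_e)\prod_ie^{-V(x_i',h_i)}\,dx' .
$$
There is no integration if $d=1$. Write $h=h(c,y)$, where $c=h_1$ and $y_i=h_{i+1}-h_i$. Put $F^*(u,y)=\sup_cF(u,h(c,y))$.

*Step 1: $F^*$ is log-concave in $(u,\log y)$.* Take $(u^0,h^0)$ and $(u^1,h^1)$ at which $F>0$, with gaps $y^0$ and $y^1$. Let $u$ and $\bar h$ be the linear interpolations with parameter $\theta$, and put $y_i=(y_i^0)^{1-\theta}(y_i^1)^\theta$.

Each $y_i$ is at most the corresponding gap of $\bar h$. So there is a nondecreasing 1-Lipschitz function $\chi$ with $\chi(0)=0$ such that the heights $h_i=\chi(\bar h_i)$ have gaps $y$. Each $h_i$ lies between $0$ and $\bar h_i$. By (B) and convexity,
$$
V(x',h_i)\le V(x',\bar h_i)\quad\text{for all }x'. \tag{6.4}
$$
For $e=(i,j)$, let $s_e=|h_i-h_j|^2/v(u_e)$, and define $s_e^0,s_e^1$ likewise. Hölder's inequality for the sum of the gaps and log-concavity of $v$ give
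$$
s_e\le(s_e^0)^{1-\theta}(s_e^1)^\theta\le(1-\theta)s_e^0+\theta s_e^1. \tag{6.5}
$$
If $\psi=\psi_1$, then $g(z_e,u_e)=e^{-s_e}e^{-|z_e'|^2/v(u_e)}$. If $\psi=\psi_\infty$, then $g(z_e,u_e)$ is the indicator of $|z_e'|^2\le v(u_e)(1-s_e)$. In the respective cases, (6.5) shows that $e^{-s_e}$ and $1-s_e$ are at least the weighted geometric means of their endpoint values. The same holds for $v(u_e)$.

Lemma 4.1, applied in the variables $x'$ with parameter $\bar h$, and (6.4) now give
$$
F(u,h)\ge F(u^0,h^0)^{1-\theta}F(u^1,h^1)^\theta .
$$
For $d=1$, convexity of $V$ replaces Lemma 4.1. Taking suprema over $h_1^0$ and $h_1^1$ proves the claim.

*Step 2: Comparison with $M$.* By Prékopa's theorem in the variables $\log y_i$,
$$
M^*(u)=N!\operatorname{diam}(D)\int F^*(u,y)\,dy
$$
is log-concave. Clearly $M\le M^*$.

By averaging over the group, $I=\{s:(0,s)\in D\}$ is the projection of $D$ on the vertical axis, so $|I|>0$. Put $r=1-1/N$. For $s\in I$, the map $x_i\mapsto rx_i+(0,s)/N$ shortens every $z_e$ and raises $\sum V(x_i)$ by at most $\max_DV$. Its Jacobian in $x'$ is $r^{N(d-1)}\ge4^{-d}$. Hence
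$$
F\big(u,h(rc+s/N,\,ry)\big)\ge C^{-1}F\big(u,h(c,y)\big).
$$
Integrating over $s\in I$ and taking the supremum over $c$ gives
$$
\int F\big(u,h(c',ry)\big)\,dc'\ge\frac{F^*(u,y)}{CN}.
$$
Integrating in $y$ and using $r^{N-1}\ge1/4$, we obtain $M\ge M^*/(CN)$. ∎

Convexity inequalities for the gaps of a one-dimensional configuration, as in (6.5), were used for the Keller–Segel model in [2].

### 6.2. An inequality between energy and force

Write $\mathcal E_W$ for the energy with interaction potential $W$, and put $\ell=\sqrt d\,\operatorname{diam}D$. The following estimate is the central step. It says that a density on which the net force is small has almost minimal energy.

**Theorem 6.3** [Energy–force inequality]. *Let Assumption 2 hold with $D$ bounded. Let $W$ be a model potential with constant $b$, and let $L>\max\{b,\sup_{D-D}W\}$. Let $\rho=e^{-\phi-V}$ be a probability density with $\phi$ Lipschitz on $D$, and put*
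$$
\mathcal I=\int_D|\nabla W*\rho-\nabla\phi|\,\rho\,dx .
$$
*If $\sigma$ is a probability density on $D$ with $\Delta:=\mathcal E_W[\rho]-\mathcal E_W[\sigma]>0$, then*
$$
\min\Big\{\frac\Delta L,\frac{\Delta^2}{L^2}\Big\}\le\frac{2\ell}{b}\,\mathcal I. \tag{6.6}
$$

*Proof.* Fix $0<\theta\le b/L$ and $0<\varepsilon<1$. We will let $N\to\infty$ and then $\varepsilon\to0$.

*Step 1: Lifting the densities.* Put $\lambda=1/(N-1)$. On pairs $(x,u)$ with all $u_e>0$, define
$$
\Gamma=\mu_N(dx)\prod_e\lambda e^{-\lambda u_e}du_e,\qquad \Gamma^g=\prod_eg(z_e,u_e)\,\Gamma .
$$
The measure $\Gamma$ is finite and log-concave. For a probability measure $Q$,
$$
H(Q|\Gamma^g)=H(Q|\Gamma)+\mathbb E_Q\sum_e\psi\big(|z_e|^2/v(u_e)\big). \tag{6.7}
$$
The $u$-marginal of $\Gamma^g$ is $\gamma=M(u)\prod_e\lambda e^{-\lambda u_e}du_e$. Its $x$-marginal is $e^{-\lambda\sum W_\lambda(z_e)}\mu_N$, where
$$
e^{-\lambda W_\lambda(z)}=\int_0^\infty g(z,u)\lambda e^{-\lambda u}du=1-\lambda\int_0^\infty(1-g(z,u))e^{-\lambda u}du .
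$$
Since $1-g$ is nondecreasing in $|z|$, we have $W_\lambda\to W$ uniformly on $D-D$ as $N\to\infty$. In particular, $0\le W_\lambda\le L$ there for large $N$.

Define $Q_0$ as follows. Draw $N$ independent points from $\rho$, order them by height in case (B), and draw $u$ from the conditional law of $\Gamma^g$ given $x$. Define $Q_1$ in the same way from $\sigma$. Since $\lambda\binom N2=N/2$, the chain rule gives
$$
H(Q_0|\Gamma^g)=N\mathcal E_W[\rho]+o(N),\qquad H(Q_1|\Gamma^g)=N\mathcal E_W[\sigma]+o(N). \tag{6.8}
$$

*Step 2: Interpolating the auxiliary variables.* Given $x$, the variables $u_e$ are independent, with densities $e^{\lambda W_\lambda(z_e)}g(z_e,u)\lambda e^{-\lambda u}$. As $g$ is nondecreasing in $u$ and at most $1$,
$$
e^{-\lambda s}\le\mathbb P(u_e>s\mid x)\le e^{-\lambda(s-L)}\qquad(s\ge0).
$$
Using quantiles, we may therefore realize $\xi_e\le u_e\le\xi_e+L$, where the $\xi_e$ are independent exponential variables of rate $\lambda$, independent of $x$. Use the same $\xi_e$ for $Q_0$ and $Q_1$. This couples their $u$-marginals $P_0,P_1$ with every coordinate difference at most $L$. All moments are finite.

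Apply Lemma 4.2 with the log-concave measure obtained from $\gamma$ on replacing $M$ by $M^*$. By Lemma 6.2, this replacement changes entropies by at most $\log(CN)$. By (6.8) and the chain rule, we obtain a law $P_\theta$ with
$$
H(P_\theta|\gamma)\le N\big(\mathcal E_W[\rho]-\theta\Delta\big)+o(N).
$$
It is coupled to $P_0$ with coordinate differences at most $\delta:=\theta L\le b$.

Let $Q'$ have $u$-marginal $P_\theta$ and the same conditional law of $x$ given $u$ as $\Gamma^g$. Then
$$
H(Q'|\Gamma^g)=H(P_\theta|\gamma)\le N\big(\mathcal E_W[\rho]-\theta\Delta\big)+o(N). \tag{6.9}
$$

*Step 3: Interpolating the positions.* The positions under $Q'$ may be far from those under $Q_0$, so we interpolate again. These two laws have a coupling in which the $u$-coordinates differ by at most $\delta$ and the $x$-coordinates by at most $\operatorname{diam}D$. Apply Lemma 4.2 with reference measure $\Gamma$ and parameter $\varepsilon$. Denote the resulting coupling by $(X^0,U^0)$, $(X',U')$, and set
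$$
X=(1-\varepsilon)X^0+\varepsilon X',\qquad U_e=(1-\varepsilon)U_e^0+\varepsilon U_e'+\varepsilon\delta^2/b .
$$
The constant shift in $U$ raises the entropy relative to $\Gamma$ by exactly $N\varepsilon\delta^2/(2b)$.

Write $Z_e,Z_e^0,Z_e'$ for the pair differences of $X,X^0,X'$. By (6.1) and joint convexity of $(z,v)\mapsto|z|^2/v$,
$$
\frac{|Z_e|^2}{v(U_e)}\le(1-\varepsilon)\frac{|Z_e^0|^2}{v(U_e^0)}+\varepsilon\frac{|Z_e'|^2}{v(U_e')} .
$$
Since $\psi$ is convex and nondecreasing, (6.7) gives
$$
H\big(\operatorname{law}(X,U)\,|\,\Gamma^g\big)\le(1-\varepsilon)H(Q_0|\Gamma^g)+\varepsilon H(Q'|\Gamma^g)+\frac{N\varepsilon\delta^2}{2b}.
$$
Pass to the $x$-marginal and use (6.8) and (6.9). We find
$$
\mathcal F_N:=\frac1N\Big(H(\operatorname{law}X|\mu_N)+\lambda\,\mathbb E\sum_eW(Z_e)\Big)\le\mathcal E_W[\rho]-\varepsilon\theta\Delta+\frac{\varepsilon\theta^2L^2}{2b}+o(1). \tag{6.10}
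$$
Moreover, $|X_i-X_i^0|\le\varepsilon\ell$ for every $i$.

*Step 4: The first variation.* The law of $X^0$ is $\prod_ie^{-\phi(x_i)}\mu_N$. By (2.1), $H(\operatorname{law}X|\mu_N)\ge-\mathbb E\sum\phi(X_i)$, with equality for $X^0$. Thus
$$
N\big(\mathcal F_N-\mathcal E_W[\rho]\big)\ge\mathbb E\Big[\lambda\sum_e\big(W(Z_e)-W(Z_e^0)\big)-\sum_i\big(\phi(X_i)-\phi(X_i^0)\big)\Big].
$$
Extend $\phi$ to a Lipschitz function on $\mathbb R^d$. For $f\in\{\phi,W\}$, put
$$
\omega_f(z,r)=\sup_{0<|w|\le r}\frac{|f(z+w)-f(z)-\nabla f(z)\cdot w|}{|w|}.
$$
This is locally bounded, and by Rademacher's theorem it tends to $0$ for almost every $z$ as $r\to0$. Since $\nabla W$ is odd, the expression in square brackets is at least $-\varepsilon\ell$ times
$$
\sum_i\Big|\lambda\sum_{j\ne i}\nabla W(X_i^0-X_j^0)-\nabla\phi(X_i^0)\Big|+\sum_i\omega_\phi(X_i^0,\varepsilon\ell)+2\lambda\sum_e\omega_W(Z_e^0,2\varepsilon\ell).
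$$
This quantity is symmetric in the particles, so its expectation can be computed with independent points of law $\rho$. Given $X_i^0$, the average over $j\ne i$ then has mean $\nabla W*\rho(X_i^0)$ and variance $O(1/N)$. By dominated convergence,
$$
\mathcal F_N-\mathcal E_W[\rho]\ge-\varepsilon\ell\big(\mathcal I+CN^{-1/2}+\omega(\varepsilon)\big), \tag{6.11}
$$
where $\omega$ does not depend on $N$ and $\omega(0+)=0$.

Combine (6.10) and (6.11) and let $N\to\infty$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives
$$
\theta\Delta\le\frac{\theta^2L^2}{2b}+\ell\,\mathcal I .
$$
The choice $\theta=(b/L)\min\{1,\Delta/L\}$ yields (6.6). ∎

### 6.3. Critical points are global minimizers

**Lemma 6.3.** *In settings (I) and (II), every equilibrium $\rho$ is a global minimizer.*

*Proof.* By truncation and dominated convergence, it suffices to compare $\rho$ with a bounded, compactly supported density $\sigma$.

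We have $\rho\le Cm$, and $K*\rho$ is Lipschitz on $D$. The latter follows from $\nabla K\in L^1_{loc}$ in (I), and from $\nabla K\in L^1+L^\infty$ in (II). For large $R$, the domain $D_R=D\cap\overline B_R$ satisfies Assumption 2 and contains the support of $\sigma$. Let $\rho_R$ be the normalized restriction of $\rho$ to $D_R$. On $D_R$ it equals $e^{-\phi-V}$, with $\phi=K*\rho+\text{const}$.

The density $\rho_R$ is the product of a uniformly bounded, uniformly Lipschitz function and $e^{-V}\mathbf 1_{B_R}$. The second factor is at most $1$ and is unimodal on every line. Hence the distributional gradient $\nabla\rho_R$ has total variation at most $CR^d$.

Apply Theorem 6.3 on $D_R$ to $\rho_R$, with the potential $W_a$ of Lemma 6.1. We have
$$
\nabla W_a*\rho_R-\nabla\phi=(W_a+c_a-K)*\nabla\rho_R+\nabla K*(\rho_R-\rho).
$$
Since $\rho_R\le C$, (6.3) gives
$$
\mathcal I\le CR^db_aa^d+\|\nabla K*(\rho_R-\rho)\|_\infty .
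$$

In (I), fix $R$ with $D\subset B_R$ and let $a\to0$. The last term vanishes, and we may take $L=C(1+|\log a|)$.

In (II), let $R\to\infty$ with $a=R^{-5}$. The last term is $O(e^{-c'R^p})$ for some $c'>0$, because $\rho\le Ce^{-K}$. Here $b_a=pR^{-5p}/2$ and $\ell\le CR$, and we may take $L=CR$.

In both cases we can assume $L\ge1$, and $L^2\ell\,\mathcal I/b_a\to0$. By (6.6),
$$
\limsup\big(\mathcal E_{W_a}[\rho_R]-\mathcal E_{W_a}[\sigma]\big)\le0 .
$$
By (6.3),
$$
\mathcal E[\rho_R]-\mathcal E[\sigma]\le\mathcal E_{W_a}[\rho_R]-\mathcal E_{W_a}[\sigma]+C\|\sigma\|_\infty a^d .
$$
Since $\mathcal E[\rho_R]\to\mathcal E[\rho]$, we conclude that $\mathcal E[\rho]\le\mathcal E[\sigma]$. ∎

### 6.4. Proof of Theorems 6.1 and 6.2

It remains to exclude several minimizers. For smooth functions satisfying a Polyak–Łojasiewicz inequality, Boumal, Criscitiello and Rebjock [5] do this by observing that a closed contractible manifold is a point. Our set of minimizers is not known in advance to be a manifold, so we use Theorem 4.2 instead.

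Assume (2.2) in Steps 1–3. Let $\mathcal C(\rho)$ be the orthogonal projection on $\Lambda$ of the centre of mass of $\rho$, and put
$$
\mathcal M=\{\rho\in\mathcal B:\ \rho=T\rho,\ \mathcal C(\rho)=0\}.
$$
By Lemma 3.2, $\mathcal M$ is nonempty. By Lemma 6.3, its elements have the minimal energy $E_*$. We must show that $\mathcal M$ is a point.

*Step 1: $\mathcal M$ is compact.* By Lemma 3.1(c), each $\rho\in\mathcal M$ has a $\Lambda$-translate bounded by $Cm$. The translation vector is the value of $\mathcal C$ on that translate, so it is uniformly bounded. Subadditivity of $K_0$ then shows that $\mathcal M$ is bounded in $\mathcal B$. It is also closed, and $T$ is compact, so $\mathcal M$ is compact.

*Step 2: $\mathcal M$ is homeomorphic to a compact real analytic set.* The map $\rho\mapsto(\rho-T\rho,\mathcal C(\rho))$ is analytic and has Fredholm derivative. By Lyapunov–Schmidt reduction, $\mathcal M$ is locally the zero set of finitely many analytic functions on a finite-dimensional analytic submanifold of $\mathcal B$. After shrinking, finitely many continuous linear functionals embed this submanifold in a Euclidean space.

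Cover $\mathcal M$ by finitely many such neighbourhoods and collect their functionals. The pairs of points of $\mathcal M$ that lie in no common neighbourhood form a compact set disjoint from the diagonal. Finitely many further functionals separate all these pairs. We obtain a continuous linear map $\mathcal B\to\mathbb R^n$ that is injective on $\mathcal M$ and embeds each local submanifold. It maps $\mathcal M$ homeomorphically onto a compact real analytic set.

*Step 3: $\mathcal M$ is contractible.* By compactness, $\mathcal B$ and $L^1$ induce the same topology on $\mathcal M$. By Theorem 4.2, $\mathcal M$ is homeomorphic to a finite polyhedron, and is thus an absolute neighbourhood retract. So there is a retraction $\mathsf r$ from an $L^1$-neighbourhood $\mathcal O$ of $\mathcal M$ onto $\mathcal M$.

For $\rho\in\mathcal X$, let $\Pi\rho$ be the $\Lambda$-translate of $T\rho$ on which $\mathcal C$ vanishes. The map $\Pi:\mathcal X\to L^1$ is continuous, is invariant under $\Lambda$-translations, and fixes $\mathcal M$. By Lemma 3.2, applied to minimizing sequences, there is $\eta>0$ such that $\Pi\rho\in\mathcal O$ whenever $\mathcal E[\rho]<E_*+\eta$.

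For each $\rho\in\mathcal X$, the sequence $\mathcal E[\widehat T^n\rho]$ is nonincreasing and bounded below. By Lemma 3.2, its limit is the energy of an equilibrium, which is $E_*$ by Lemma 6.3. By Dini's theorem, the convergence is uniform on compact subsets of $\mathcal X$.

Fix $\rho_*\in\mathcal M$. For large $n$, the map
$$
(\rho,t)\longmapsto\mathsf r\,\Pi\,\widehat T^n\big((1-t)\rho+t\rho_*\big)
$$
is therefore defined and continuous on $\mathcal M\times[0,1]$. It is the identity at $t=0$ and constant at $t=1$. Thus $\mathcal M$ is contractible, and Theorem 4.2 shows that it is a point. This proves Theorem 6.1, and Theorem 6.2 when (2.2) holds.

*Step 4: Non-existence without confinement.* Suppose, in setting (II), that (2.2) fails for every $\Lambda$. Consider the recession cone $\mathcal R=\{w:V(\cdot+w)\le V\}$. If it were a subspace, the sublevel sets of $V$ in $\mathcal R^\perp$ would be bounded, and (2.2) would hold with $\Lambda=\mathcal R$. So there is $w\in\mathcal R$ with $-w\notin\mathcal R$.

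Suppose that $\rho$ is an equilibrium. It is a minimizer by Lemma 6.3. Its translate $\rho(\cdot-w)$ has no greater energy, so it is also a minimizer, and hence an equilibrium. Comparing the two fixed-point equations shows that $e^{-V(\cdot-w)}$ is a constant multiple of $e^{-V}$. The constant is $1$, since both functions have essential supremum $1$. Thus $-w\in\mathcal R$, a contradiction. ∎

Step 4 is an instance of the escaping mass phenomenon of [22, Section 5.2].

## 7. Convergence of the Energy

Theorem 6.3 also applies far from equilibrium. For smooth potentials it rules out long plateaus of the energy, however small the diffusion.

**Corollary 7.1.** *Let Assumptions 1 and 2 hold, with $D$ bounded and $D,V$ smooth. Suppose that $K(x)=\varphi(|x|^2)$, where $\varphi\in C^2[0,\infty)$ and $\varphi'(0)>0$. Then every positive classical solution of (1.2) with unit mass and no flux satisfies*
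$$
\mathcal E^\nu[\rho_t]-\min\mathcal E^\nu\le Ct^{-1/3}\qquad(t\ge1),
$$
*where $C$ depends only on $K$, $d$ and $\operatorname{diam}D$.*

*Proof.* Normalize $\varphi(0)=0$, and take $\psi=\psi_\infty$ and $v=\varphi^{-1}$. Then $v$ is log-concave and $W=K$.

We check (6.1) for a small $b\le1$. If $u,u'\le2$, it follows from Taylor's formula, because $v$ is $C^2$ with positive derivative on $[0,3]$. Otherwise $u,u'\ge1$. Since $(\log v)'$ is bounded on $[1,\infty)$, the computation (6.2) applies. Thus $K$ is a model potential.

Dividing the energy by $\nu$ divides each of $\Delta$, $L$, $b$ and $\mathcal I$ by $\nu$. Hence (6.6) holds with the same $L$ and $b$ for every $\nu$, where now
$$
\mathcal I=\int\big|\nabla(\nu\log\rho+K*\rho+V)\big|\,\rho .
$$
The energy dissipation identity and the Cauchy–Schwarz inequality give $\frac d{dt}\mathcal E^\nu[\rho_t]\le-\mathcal I^2$. So $y=(\mathcal E^\nu[\rho_t]-\min\mathcal E^\nu)/L$ satisfies
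$$
y'\le-c\min\{y^2,y^4\},\qquad c=\frac{b^2}{4L\ell^2}.
$$
As long as $y>0$, it follows that $y^{-1}+\frac13y^{-3}\ge ct$. This proves the claim. ∎

The corollary applies, for example, to $K(x)=\log(1+|x|^2)$ and to $K(x)=(1+|x|^2)^{p/2}$ for any $p>0$.

## References

[1] L. Ambrosio, N. Gigli, G. Savaré. *Gradient Flows in Metric Spaces and in the Space of Probability Measures*. 2nd ed., Birkhäuser, 2008.

[2] A. Blanchet, V. Calvez, J. A. Carrillo. Convergence of the mass-transport steepest descent scheme for the subcritical Patlak–Keller–Segel model. *SIAM J. Numer. Anal.* 46, 2008.

[3] A. Borel, A. Haefliger. La classe d'homologie fondamentale d'un espace analytique. *Bull. Soc. Math. France* 89, 1961.

[4] K. J. Böröczky, E. Lutwak, D. Yang, G. Zhang. The log-Brunn–Minkowski inequality. *Adv. Math.* 231, 2012.

[5] N. Boumal, C. Criscitiello, Q. Rebjock. Smooth, globally Polyak–Łojasiewicz functions are nonlinear least-squares. arXiv:2604.07972, 2026.

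[6] H. J. Brascamp, E. H. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. *J. Funct. Anal.* 22, 1976.

[7] D. Brydges, T. Spencer. Fluctuation estimates for sub-quadratic gradient field actions. *J. Math. Phys.* 53, 2012.

[8] V. Calvez, J. A. Carrillo, F. Hoffmann. Uniqueness of stationary states for singular Keller–Segel type models. *Nonlinear Anal.* 205, 2021.

[9] J. A. Carrillo, M. G. Delgadino, F. S. Patacchini. Existence of ground states for aggregation-diffusion equations. *Anal. Appl.* 17, 2019.

[10] J. A. Carrillo, R. S. Gvalani, G. A. Pavliotis, A. Schlichting. Long-time behaviour and phase transitions for the McKean–Vlasov equation on the torus. *Arch. Ration. Mech. Anal.* 235, 2020.

[11] J. A. Carrillo, S. Hittmeir, B. Volzone, Y. Yao. Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics. *Invent. Math.* 218, 2019.

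[12] L. Chayes, V. Panferov. The McKean–Vlasov equation in finite volume. *J. Stat. Phys.* 138, 2010.

[13] L. Chizat. Mean-field Langevin dynamics: exponential convergence and annealing. arXiv:2202.01009, 2022.

[14] D. Cordero-Erausquin, M. Fradelizi, B. Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. *J. Funct. Anal.* 214, 2004.

[15] M. G. Delgadino, X. Yan, Y. Yao. Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations. *Comm. Pure Appl. Math.* 75, 2022.

[16] R. G. Edwards, A. D. Sokal. Generalization of the Fortuin–Kasteleyn–Swendsen–Wang representation and Monte Carlo algorithm. *Phys. Rev. D* 38, 1988.

[17] A. Eskenazis, P. Nayar, T. Tkocz. Gaussian mixtures: entropy and geometric inequalities. *Ann. Probab.* 46, 2018.

[18] F. P. Lanz, E. Lenzmann. Existence and uniqueness for the fractional Gelfand equation in $\mathbb R$. arXiv:2506.07577, 2025.

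[19] Y. Liu, Q. Sun, G. Xiong. The centered logarithmic Brunn–Minkowski inequality. arXiv:2610.10152, 2026.

[20] S. Łojasiewicz. Triangulation of semi-analytic sets. *Ann. Scuola Norm. Sup. Pisa* 18, 1964.

[21] R. J. McCann. A convexity principle for interacting gases. *Adv. Math.* 128, 1997.

[22] D. A. Messenger, R. C. Fetecau. Equilibria of an aggregation model with linear diffusion in domains with boundaries. arXiv:1908.09373, 2019.

[23] OpenAI. The logarithmic Brunn–Minkowski conjecture. Preprint, September 23, 2026, github.com/openai/math.

[24] C. Saroglou. More on logarithmic sums of convex bodies. *Mathematika* 62, 2016.
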